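\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\tors}{\mathsf{tors}}

\begin{document}
\title{Splittings of Weyl groups via overlaps in the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns length-additive factorizations of a Coxeter group $W$.
We show that the elements which are both a suffix of $w$ and a prefix of $u$ have a greatest member in the Bruhat order, and that gluing $w$ to $u$ along it gives a reduced product.
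It follows that the multiplication map $W/U\times U\to W$ is surjective for every lower interval $U$ of the weak order, where $W/U$ is the generalized quotient of Bj\"orner and Wachs.
This proves a conjecture of Gaetz and Gao, and extends Sidorenko's inequality to all finite Coxeter groups.
For finite $W$, we show that the map is bijective exactly when the top element of $U$ is separable.
We also construct a splitting in type $F_4$ which does not come from a separable element, disproving a second conjecture of Gaetz and Gao.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with length function $\ell$ and identity $e$.
A product $w_1\cdots w_k$ of elements of $W$ is \emph{reduced} if its length is $\ell(w_1)+\cdots+\ell(w_k)$.
When $w=xy$ is reduced, we call $x$ a \emph{prefix} and $y$ a \emph{suffix} of $w$, and write $x\le_Rw$ and $y\le_Lw$.
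These relations are the right and left weak orders.
A pair $(X,Y)$ of subsets of $W$ is a \emph{splitting} if all products $xy$ with $x\in X$ and $y\in Y$ are reduced, and multiplication $X\times Y\to W$ is bijective.
The basic example consists of a parabolic quotient and the corresponding parabolic subgroup.
Bj\"orner and Wachs \cite{BW} attached to any subset $U$ of $W$ the \emph{generalized quotient}
\[W/U:=\{x\in W\mid xy\mbox{ is reduced for all }y\in U\},\]
and asked when $(W/U,U)$ is a splitting.

Following work of Wei \cite{We} on separable permutations, Gaetz and Gao defined separable elements in all Weyl groups \cite{GG1} (see Section~\ref{sep prelim}, and \cite{GO} for recent work on them).
In \cite{GG2} they showed that $(W/U,U)$ is a splitting whenever $U=[e,u]_R$ with $u$ separable.
They also proved the following two statements for symmetric groups, and conjectured them for all Weyl groups.
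\begin{enumerate}[\rm(I)]
\item For every $u\in W$ and $U=[e,u]_R$, multiplication $W/U\times U\to W$ is surjective.
\item Every splitting of $W$ has the form $(W/U,U)$, where $U=[e,u]_R$ and $u$ is separable.
\end{enumerate}
Liu and Yu \cite{LY} proved (II) in type $B$.
We know of no earlier general argument for (I) outside type $A$, or for (II) outside types $A$ and $B$.
Here we settle both conjectures.
Statement (I) holds in every Coxeter group.
Statement (II) holds in every finite Coxeter group for splittings by order ideals, but is false in general.

Our method has a parallel in the study of the weak order through preprojective algebras by Iyama, Reading, Reiten and Thomas \cite{IRRT}.
There an element $w$ is represented by an ideal $I(w)$, and products of ideals detect when lengths add.
A brick is then moved by one simple reflection at a time, under a condition which keeps the lengths adding, until the process is forced to stop \cite[Section 3]{IRRT}.
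Our process runs from both sides at once, and can be read as dividing by ideals alternately on the right and on the left.
Only the multiplication rule of the ideals is needed.
This rule makes sense in every Coxeter group, so the proofs are written in $W$.

The first main result describes the outcome of the process.
An \emph{overlap} of a pair $(w,u)$ is an element which is both a suffix of $w$ and a prefix of $u$.

\begin{theorem}\label{overlap}
Let $W$ be any Coxeter group and $w,u\in W$.
Among the overlaps of $(w,u)$ there is a greatest one $y$ in the Bruhat order.
If we write $w=xy$ and $u=yz$, then the product $xyz$ is reduced.
\end{theorem}

The idea of looking at a Bruhat-maximal overlap comes from \cite{GG2}, where the symmetric group is treated by wiring diagrams.
Theorem~\ref{overlap} is proved in Section~\ref{sec overlap}, together with the second main result, which contains (I).

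\begin{theorem}\label{surjective}
Let $W$ be any Coxeter group, $u\in W$ and $U=[e,u]_R$.
Then multiplication $W/U\times U\to W$ is surjective.
If $W$ is finite with longest element $w_0$, then the polynomial
\[\sum_{x\in W/U}q^{\ell(x)}\sum_{y\in U}q^{\ell(y)}-\sum_{w\in W}q^{\ell(w)}\]
has non-negative coefficients, and
\begin{equation}\label{sidorenko}
\#[e,u]_R\cdot\#[u,w_0]_R\ \ge\ \#W.
\end{equation}
\end{theorem}

In type $A$, the inequality \eqref{sidorenko} is Sidorenko's inequality for linear extensions of two-dimensional posets \cite{Si}.
In type $B$ it follows from \cite{GG3}.

The third main result determines when equality holds.
It answers the question of Bj\"orner and Wachs for all order ideals $U$ in all finite Coxeter groups.

\begin{theorem}\label{ideals}
Let $W$ be a finite Coxeter group, $u\in W$ and $U=[e,u]_R$.
The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
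\item $(W/U,U)$ is a splitting.
\item Equality holds in \eqref{sidorenko}.
\item $(W/U)\cap U=\{e\}$.
\item $u$ is separable.
\end{enumerate}
Moreover, every splitting $(X,Y)$ in which $X$ is an order ideal for $\le_L$ and $Y$ is an order ideal for $\le_R$ has this form.
\end{theorem}

For Weyl groups, the implication (d)$\Rightarrow$(a) is the result of \cite{GG2} mentioned above.
The converse is proved in Section~\ref{sec ideals}, with no use of the classification of finite Coxeter groups.

The last main result shows that the assumption on order ideals cannot be dropped.

\begin{theorem}\label{F4}
The Weyl group $W$ of type $F_4$ has a splitting $(X,Y)$ with $\#X=48$ and $\#Y=24$ such that neither $X$ nor $Y$ lies in a proper standard parabolic subgroup.
In particular, {\rm(II)} is false.
Moreover, $U=X^{-1}$ is not an order ideal for $\le_R$, although $(W/U,U)$ is a splitting.
\end{theorem}

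The example is given in Section~\ref{sec F4}, and can be checked by hand.
We do not decide whether types $D$ and $E$ have splittings which are not formed by order ideals.

\section{Preliminaries}

This section collects the standard facts that we use.

\subsection{Weak order preliminaries}
We refer to \cite{BB} for the material of this subsection.
Let $\Phi$ be a root system for $W$, with positive roots $\Phi^+$ and simple roots $\alpha_s$ for $s\in S$.
Put
\[N(w):=\{\gamma\in\Phi^+\mid w^{-1}\gamma<0\}.\]
The word $s_1\cdots s_k$ is reduced if and only if all the roots $s_1\cdots s_{i-1}\alpha_{s_i}$ are positive, and these roots then form $N(s_1\cdots s_k)$.
We have $y\le_Ru$ if and only if $N(y)\subseteq N(u)$.
A product $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\emptyset$.
If $s_\gamma$ is the reflection in $\gamma\in\Phi^+$, then $\ell(s_\gamma w)>\ell(w)$ if and only if $\gamma\notin N(w)$.

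The symbol $\le$ with no subscript denotes the Bruhat order.
We use the subword property, and the following form of the lifting property, for $s\in S$:
\begin{equation}\label{lifting}
a\le b\quad\Longrightarrow\quad\min\{a,as\}\le\min\{b,bs\}.
\end{equation}

For $J\subseteq S$, let $W_J$ be the standard parabolic subgroup and $\Phi_J$ its root system.
Let $W^J$ and ${}^JW$ be the sets of shortest elements of the cosets $wW_J$ and $W_Jw$ respectively.
Then $(W^J,W_J)$ and $(W_J,{}^JW)$ are splittings.
An element has \emph{full support} if it lies in no $W_J$ with $J\ne S$, that is, if its reduced words use all letters of $S$.

Now let $W$ be finite.
We write $w_J$ for the longest element of $W_J$.
Inversion and conjugation by $w_0$ preserve the property of having full support.
If $vu=w_0$, then this product is reduced, and
\begin{equation}\label{complement}
xu\mbox{ is reduced}\iff x\le_Lv,\qquad vz\mbox{ is reduced}\iff z\le_Ru.
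\end{equation}
In particular, for $U=[e,u]_R$ we have $W/U=[e,v]_L$, and $x\mapsto x^{-1}w_0$ is a bijection from $W/U$ to $[u,w_0]_R$.

\subsection{Preliminaries on Demazure products and preprojective algebras}
The \emph{Demazure product} is the associative product $*$ on $W$ such that $w*s=\max\{w,ws\}$ and $s*w=\max\{w,sw\}$ for $s\in S$; see for example \cite{He}.
We have $x*y=xy$ whenever $xy$ is reduced.
If $W$ is finite, then $w_J*w$ and $w*w_J$ are the longest elements of $W_Jw$ and $wW_J$ respectively.

\begin{lemma}\label{absorb}
Let $W$ be finite, and let $b$ have full support.
If $m*b=m$ or $b*m=m$, then $m=w_0$.
\end{lemma}

\begin{proof}
Suppose $m*b=m$, and multiply $m$ by the letters of a reduced word for $b$ in turn.
Each step either changes nothing or raises the length, so no step changes anything.
Hence $ms<m$ for all $s\in S$, and $m=w_0$.
The other case is symmetric.
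\end{proof}

When $W$ is a simply laced Weyl group with preprojective algebra $\Pi$, the Demazure product is the multiplication of the ideals $I(w)$ of \cite{BIRS}: we have $I(x)I(y)=I(x*y)$.
Inclusion of these ideals is the reverse of the Bruhat order \cite{ORT}.
The map $w\mapsto\Fac I(w)$ is an anti-isomorphism from the right weak order to the lattice $\tors\Pi$ of torsion classes \cite{Mi}.
These facts explain our constructions, but are used only in Remark~\ref{colon} and Corollary~\ref{torsion}.

\subsection{Preliminaries on separable elements}\label{sep prelim}

\begin{definition}
An element $u$ of a finite Coxeter group $W$ is \emph{separable} if $S=\emptyset$, or if there is $J\subsetneq S$ such that $u$ or $uw_0$ is a separable element of $W_J$.
\end{definition}

In \cite{GG1} the recursion is phrased through irreducible components and a \emph{pivot}.
This is a simple root $\alpha_s$ such that the inversion set contains none, or all, of the positive roots involving $\alpha_s$.
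Since $N(uw_0)=\Phi^+\setminus N(u)$, the two alternatives say that $u$, or $uw_0$, lies in $W_{S\setminus\{s\}}$.
Induction on $\#S$ shows that the two definitions agree.
It also shows that inverses of separable elements are separable, because conjugation by $w_0$ permutes $S$.
So it does not matter whether left or right inversions are used.

\section{Greatest overlaps}\label{sec overlap}

The aim of this section is to prove Theorems~\ref{overlap} and~\ref{surjective}.
Here $W$ is an arbitrary Coxeter group.
The following special case of \cite[Lemma 2.2.10]{BB} is what keeps lengths adding.

\begin{lemma}\label{insert}
Let $x,z\in W$ and $s\in S$.
If the products $xs$, $sz$ and $xz$ are reduced, then so is the product $xsz$ of three factors.
\end{lemma}

\begin{proof}
The root $\gamma=x\alpha_s$ is positive, and so is $(xz)^{-1}\gamma=z^{-1}\alpha_s$.
Thus $\ell(xsz)=\ell(s_\gamma xz)>\ell(xz)=\ell(x)+\ell(z)$.
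\end{proof}

For $w\in W$ and $s\in S$, put $w\lhd s:=\min\{w,ws\}$.
For $y\in W$ with reduced word $s_1\cdots s_k$, put
\[w\lhd y:=(\cdots((w\lhd s_k)\lhd s_{k-1})\cdots)\lhd s_1.\]
So we read $y$ from right to left, and remove each letter from the end of $w$ when that is possible.
Part (a) of the next proposition shows that the result does not depend on the word.
That part is well known (see \cite{He}, whose notation differs by an inverse).
Part (b) is the main point.

\begin{proposition}\label{strip}
Let $w,y\in W$ and $x=w\lhd y$.
\begin{enumerate}[\rm(a)]
\item There is $y'\le y$ such that $w=xy'$ is reduced. Moreover $x\le wt^{-1}$ for all $t\le y$.
\item If $wz$ and $yz$ are reduced, then $xyz$ is reduced.
\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions are clear for $y=e$.
Otherwise write $y=sy_1$, where $s$ is the first letter of the chosen word, and put $x_1=w\lhd y_1$.
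Then $x=x_1\lhd s$.
We use induction on $\ell(y)$.

(a) We have a reduced product $w=x_1y_1'$ with $y_1'\le y_1$.
If $x=x_1$, take $y'=y_1'$.
If $x=x_1s<x_1$, then $w=xsy_1'$ is reduced, and we take $y'=sy_1'\le y$.
Any $t\le y$ equals $t_1$ or $st_1$ for some $t_1\le y_1$.
Since $x_1\le wt_1^{-1}$, we obtain $x\le\min\{wt_1^{-1},wt_1^{-1}s\}\le wt^{-1}$ from \eqref{lifting}.

(b) The product $y_1z$ is reduced, so $x_1y_1z$ is reduced by induction.
If $x=x_1s<x_1$, this says that $xsy_1z$ is reduced.
If $x=x_1$, then the three products $xs$, $s(y_1z)$ and $x(y_1z)$ are reduced, and Lemma~\ref{insert} gives the same conclusion.
\end{proof}

\begin{remark}\label{colon}
The elements below $x*y$ in the Bruhat order are the products $x't$ with $x'\le x$ and $t\le y$.
So by (a), $w\lhd y$ is the least $x$ with $x*y\ge w$.
In the preprojective algebra, $I(w\lhd y)$ is therefore the largest ideal $I(x)$ satisfying $I(x)I(y)\subseteq I(w)$.
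This is the division referred to in the introduction.
\end{remark}

Define the left-handed operation by $y\rhd u:=(u^{-1}\lhd y^{-1})^{-1}$.
Taking inverses in Proposition~\ref{strip} gives the following statements for $z=y\rhd u$.
\begin{enumerate}
\item[(a$'$)] There is $y'\le y$ such that $u=y'z$ is reduced. Moreover $z\le t^{-1}u$ for all $t\le y$.
\item[(b$'$)] If $xu$ and $xy$ are reduced, then $xyz$ is reduced.
\end{enumerate}

Now fix $w,u\in W$.
Starting from $y_0=u$ and $z_0=e$, define elements $x_k$, $y_k'$, $z_{k+1}$ and $y_{k+1}$ for $k\ge0$ by
\begin{equation}\label{process}
x_k=w\lhd y_k,\qquad w=x_ky_k',\qquad z_{k+1}=y_k'\rhd u,\qquad u=y_{k+1}z_{k+1}.
\end{equation}
Thus the candidate overlap is cut down alternately to a suffix of $w$ and to a prefix of $u$.
The procedure resembles the deferred acceptance algorithm of Gale and Shapley \cite{GS}.

\begin{lemma}\label{invariants}
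The following hold for all $k\ge0$.
\begin{enumerate}[\rm(a)]
\item The products $w=x_ky_k'$ and $u=y_kz_k$ are reduced, and $y_k\ge y_k'\ge y_{k+1}$.
\item The products $wz_k$ and $x_ku$ are reduced.
\item Every overlap $t$ of $(w,u)$ satisfies $t\le y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Proposition~\ref{strip}(a) together with (a$'$).

(b) The product $wz_0$ is reduced.
Assume that $wz_k$ is reduced.
As $y_kz_k$ is also reduced, Proposition~\ref{strip}(b) shows that $x_ky_kz_k$ is reduced, hence so is $x_ku$.
As $x_ky_k'$ is also reduced, (b$'$) shows that $x_ky_k'z_{k+1}$ is reduced, hence so is $wz_{k+1}$.

(c) We have $t\le u=y_0$.
Assume $t\le y_k$, and write $w=at$.
By Proposition~\ref{strip}(a), $x_k\le wt^{-1}=a$.
Since $a$ is a prefix of $w$, the operation $a\rhd w$ removes every letter of $a$, so $a\rhd w=t$.
Applying (a$'$) to $x_k\le a$ gives $t\le x_k^{-1}w=y_k'$.
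The mirror image of this argument shows that $t\le y_k'$ implies $t\le y_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{overlap}]
By Lemma~\ref{invariants}(a), the lengths of $y_0,y_0',y_1,y_1',\ldots$ decrease weakly, so $y_k=y_k'$ for some $k$.
This element $y$ is an overlap, with $x=x_k$ and $z=z_k$.
It is the greatest overlap by Lemma~\ref{invariants}(c), and $xyz$ is reduced by Lemma~\ref{invariants}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surjective}]
Given $w\in W$, take $x,y,z$ as in Theorem~\ref{overlap}.
Then $y\in U$.
Since $xu$ is reduced, so is $xt$ for every prefix $t$ of $u$, and hence $x\in W/U$.
Thus $w=xy$ lies in the image.
All products of an element of $W/U$ with an element of $U$ are reduced, which gives the assertion on coefficients.
Setting $q=1$ and using $\#(W/U)=\#[u,w_0]_R$ gives \eqref{sidorenko}.
\end{proof}

\begin{example}
In type $A_3$, let $w=s_1s_2s_3s_2$ and $u=s_1s_2s_3s_1$.
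Then $x_0=s_3$, $y_0'=s_1s_2s_3$, $z_1=s_1$ and $y_1=y_1'=s_1s_2s_3$.
The overlaps are $e$, $s_2$ and $s_1s_2s_3$, and $xyz=s_3s_1s_2s_3s_1$ is reduced.
\end{example}

\section{Splittings by order ideals: Theorem~\ref{ideals}}\label{sec ideals}

In this section $W$ is finite.
For $vu=w_0$ and $U=[e,u]_R$, the set $(W/U)\cap U$ consists of the overlaps of $(v,u)$.
We shall show that full support survives the process \eqref{process} for this pair.
One half-step is handled by the next lemma.

\begin{lemma}\label{half step}
Let $vu=w_0$, where $v$ has full support.
Suppose that $u=yz=zb$ are reduced products, where $y$ and $b$ have full support.
Define $y'$ by $v=(v\lhd y)y'$.
Then $y'$ and $u^{-1}y'u$ have full support.
\end{lemma}

\begin{proof}
The map $a\mapsto w_0a^{-1}$ reverses the Bruhat order, so $(w_0a^{-1})\lhd s=w_0(s*a)^{-1}$ for $a\in W$ and $s\in S$.
Applying this to the letters of $y$ gives $v\lhd y=w_0(y*u)^{-1}$.
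Therefore
\begin{equation}\label{two sides}
y'u=(v\lhd y)^{-1}w_0=y*u=y*z*b=u*b.
\end{equation}

Suppose $y'\in W_J$.
Let $m$ be the longest element of the coset $W_Ju=W_Jy'u$.
By \eqref{two sides},
\[m*b=w_J*u*b=w_J*(y'u)=m.\]
Lemma~\ref{absorb} gives $m=w_0$.
Thus $v=w_0u^{-1}\in W_J$, and $J=S$.

Suppose $u^{-1}y'u\in W_J$.
Let $m$ be the longest element of the coset $uW_J=y'uW_J$.
By \eqref{two sides},
\[y*m=y*u*w_J=(y'u)*w_J=m.\]
Again $m=w_0$.
Thus $w_0vw_0=u^{-1}w_0\in W_J$, and $J=S$.
\end{proof}

\begin{proposition}\label{full}
If $vu=w_0$ and both $v$ and $u$ have full support, then the greatest overlap of $(v,u)$ has full support.
\end{proposition}

\begin{proof}
Run the process \eqref{process} with $w=v$.
It suffices to prove, by induction on $k$, that $y_k$ and $u^{-1}y_ku$ have full support.
For $k=0$ both elements equal $u$.
Assume the claim for $k$.

The product $vz_k$ is reduced by Lemma~\ref{invariants}(b), so $z_k$ is a prefix of $u$ by \eqref{complement}.
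Hence we have reduced products
\[u=y_kz_k=z_k(u^{-1}y_ku).\]
By Lemma~\ref{half step}, $y_k'$ and $u^{-1}y_k'u$ have full support.
So does $c:=vy_k'v^{-1}=w_0(u^{-1}y_k'u)w_0$.

Similarly $x_ku$ is reduced, so $x_k$ is a suffix of $v$, and $v=x_ky_k'=cx_k$ are reduced products.
Their inverses are
\[v^{-1}=(y_k')^{-1}x_k^{-1}=x_k^{-1}c^{-1}.\]
We can therefore apply Lemma~\ref{half step} to the factorization $u^{-1}v^{-1}=w_0$.
We have $u^{-1}\lhd(y_k')^{-1}=z_{k+1}^{-1}$ and $u^{-1}=z_{k+1}^{-1}y_{k+1}^{-1}$.
So the lemma says that $y_{k+1}^{-1}$ and $vy_{k+1}^{-1}v^{-1}$ have full support.
Since $u^{-1}y_{k+1}u=w_0(vy_{k+1}v^{-1})w_0$, the claim holds for $k+1$.
\end{proof}

With this proposition, the classification follows by induction on the rank.

\begin{proof}[Proof of Theorem~\ref{ideals}]
Put $v=w_0u^{-1}$, so that $W/U=[e,v]_L$.
Conditions (a) and (b) are equivalent by Theorem~\ref{surjective}.
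If $y\in(W/U)\cap U$, then $y$ has the two factorizations $ye$ and $ey$, so (a) implies (c).

We prove (c)$\Rightarrow$(d) and (d)$\Rightarrow$(b) by induction on $\#S$, the case $S=\emptyset$ being trivial.
Replacing $u$ by $uw_0=v^{-1}$ replaces the pair $(W/U,U)$ by $(U^{-1},(W/U)^{-1})$.
So each of (b), (c) and (d) is unchanged by this replacement.
Also, if $u\in W_J$, then the splitting $(W^J,W_J)$ shows that
\begin{equation}\label{restrict}
W/U=W^J\cdot(W_J/U),
\end{equation}
where $W_J/U$ is the generalized quotient formed in $W_J$.

Assume (c).
The greatest overlap of $(v,u)$ is $e$, which does not have full support.
By Proposition~\ref{full}, $u$ or $v$ lies in some $W_J$ with $J\subsetneq S$.
After the replacement above we may assume $u\in W_J$.
By \eqref{restrict}, condition (c) holds in $W_J$.
So $u$ is separable in $W_J$ by induction, and (d) holds.

Assume (d).
After the same replacement we may assume that $u$ is a separable element of $W_J$ with $J\subsetneq S$.
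By \eqref{restrict} and induction, $\#(W/U)\cdot\#U=\#W^J\cdot\#W_J=\#W$.
So (b) holds.

Finally, let $(X,Y)$ be any splitting, and write $w_0=vu$ with $v\in X$ and $u\in Y$.
By \eqref{complement}, $X\subseteq[e,v]_L$ and $Y\subseteq[e,u]_R$.
If $X$ and $Y$ are order ideals, then both inclusions are equalities, and $(X,Y)=(W/U,U)$ for $U=[e,u]_R$.
\end{proof}

Through the anti-isomorphism of \cite{Mi}, Theorems~\ref{surjective} and~\ref{ideals} give the following statement.

\begin{corollary}\label{torsion}
Let $\Pi$ be a preprojective algebra of simply laced Dynkin type, and $\mathcal T=\Fac I(u)$ a torsion class.
The number of torsion classes contained in $\mathcal T$, multiplied by the number containing $\mathcal T$, is at least $\#\tors\Pi$.
Equality holds if and only if $u$ is separable.
\end{corollary}

The inequality is special to preprojective algebras.
For the path algebra of type $A_2$, the lattice of torsion classes is a pentagon, and the middle element of its short side gives $2\cdot2<5$.

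\begin{example}
In type $A_3$, let $u=s_2s_1s_3$.
Then $v=u$ has full support, and $u$ itself is the greatest overlap.
Both $U$ and $W/U$ have five elements, and $u$ is the only one of the $24$ elements of $W$ with two factorizations.
\end{example}

\section{Explicit description of a splitting in type $F_4$}\label{sec F4}

We now prove Theorem~\ref{F4}.
The plan is to start from a separable splitting $(X_1,Z)$, and to cut $Z$ along one root into two translates $Y$ and $gY$ of the same set.
The factor $\{e,g\}$ can then be moved from the second set to the first.
The pattern is already visible in a non-crystallographic example.

\begin{example}
In the dihedral group of order $16$ with generators $s$ and $t$, take $X_1=\{e,t\}$, $g=stst$ and $Y=\{e,s,st,sts\}$.
Then $Y\sqcup gY$ is the set of elements with no reduced word starting in $t$.
Hence $(\{e,t,stst,tstst\},Y)$ is a splitting.
\end{example}

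Let $W$ be of type $F_4$, with long simple roots $\alpha_1,\alpha_2$ and short simple roots $\alpha_3,\alpha_4$, numbered along the diagram.
We write $abcd$ for $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$.
Each simple reflection changes one coordinate:
\[s_1:a\mapsto b-a,\qquad s_2:b\mapsto a+c-b,\qquad s_3:c\mapsto2b+d-c,\qquad s_4:d\mapsto c-d.\]
Consider the four positive roots
\[\beta_1=0010,\qquad\beta_2=0001,\qquad\beta_3=0110,\qquad\beta_4=1121,\]
and the element $g=s_1s_2s_3s_2s_4s_3$.

\begin{lemma}\label{g}
\begin{enumerate}[\rm(a)]
\item We have $g\beta_1=-\beta_4$, $g\beta_2=\beta_1$, $g\beta_3=\beta_2$ and $g\beta_4=\beta_3$.
\item The given word for $g$ is reduced, and each root in $N(g^{-1})$ is a non-negative combination of $\beta_1,\ldots,\beta_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying the letters of $g$ from right to left gives the following table.
\[\begin{array}{r|rrrrrr}
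&s_3&s_4&s_2&s_3&s_2&s_1\\ \hline
0010&-0010&-0011&-0111&-0121&-0121&-1121\\
0001&0011&0010&0110&0110&0010&0010\\
0110&0110&0111&0011&0001&0001&0001\\
1121&1111&1110&1110&1110&1110&0110
\end{array}\]

(b) The roots attached to the word $s_3s_4s_2s_3s_2s_1$ for $g^{-1}$ are, in order,
\begin{gather*}
0010=\beta_1,\qquad0011=\beta_1+\beta_2,\qquad0120=\beta_1+\beta_3,\qquad0121=\beta_1+\beta_2+\beta_3,\\
0122=\beta_1+2\beta_2+\beta_3,\qquad1242=\beta_1+\beta_2+\beta_3+\beta_4.
\end{gather*}
They are all positive, so the word is reduced and they form $N(g^{-1})$.
\end{proof}

Let $J=\{s_2,s_3,s_4\}$, so that $W_J$ has type $C_3$ and order $48$.
Define
\begin{align*}
X_1&:=\{x\in W_J\mid xs_2>x\},\\
Z&:=\{y\in W\mid y^{-1}\beta_i>0\mbox{ for }i=1,2,3\},\\
Y&:=\{y\in W\mid y^{-1}\beta_i>0\mbox{ for }i=1,2,3,4\}.
\end{align*}

\begin{lemma}\label{Z}
The pair $(X_1,Z)$ is a splitting of $W$, with $\#X_1=24$ and $\#Z=48$.
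\end{lemma}

\begin{proof}
The positive roots of $\Phi_J$ are $\alpha_2$ and
\[0010,\quad0001,\quad0110,\quad0011,\quad0120,\quad0111,\quad0121,\quad0122.\]
These eight roots include $\beta_1,\beta_2,\beta_3$, and each is a non-negative combination of those three.
Write $y\in W$ as $y_Jd$ with $y_J\in W_J$ and $d\in{}^JW$.
Since $d^{-1}$ preserves the signs of the roots in $\Phi_J$, we have $y\in Z$ if and only if $N(y_J)\subseteq\{\alpha_2\}$.
Hence $Z=\{e,s_2\}\cdot{}^JW$.
The assertion follows by combining the splitting $(X_1,\{e,s_2\})$ of $W_J$ with the splitting $(W_J,{}^JW)$ of $W$, and using $\#W=1152$.
\end{proof}

\begin{proposition}\label{cut}
We have $Z=Y\sqcup gY$, and the product $gy$ is reduced for every $y\in Y$.
\end{proposition}

\begin{proof}
An element $w$ lies in $gY$ if and only if $w^{-1}g\beta_i>0$ for $i=1,2,3,4$.
By Lemma~\ref{g}(a), this means that $w\in Z$ and $w^{-1}\beta_4<0$.
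So $gY=Z\setminus Y$.
For $y\in Y$, Lemma~\ref{g}(b) shows that $y^{-1}$ sends every root of $N(g^{-1})$ to a positive root.
Thus $N(g^{-1})\cap N(y)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{F4}]
By Lemma~\ref{Z} and Proposition~\ref{cut}, multiplication
\[X_1\times\{e,g\}\times Y\to W\]
is a bijection, and all these products are reduced.
Hence $(X,Y)$ is a splitting for $X:=X_1\sqcup X_1g$, with $\#X=48$ and $\#Y=24$.

The element $g\in X$ has full support.
The element $s_1s_2s_3s_4$ has full support too.
It lies in $Y$, because its inversion set $\{1000,1100,1110,1111\}$ contains no $\beta_i$.
So neither $X$ nor $Y$ lies in a proper standard parabolic subgroup.
On the other hand, if $u$ is separable, then $u$ or $w_0u^{-1}=(uw_0)^{-1}$ lies in such a subgroup, and so does one of the sets $[e,u]_R$ and $[e,w_0u^{-1}]_L$.
Therefore $(X,Y)$ is a counterexample to (II).

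The set $Y$ is an order ideal for $\le_R$, since it is defined by excluding inversions.
By Theorem~\ref{ideals}, $X$ is not an order ideal for $\le_L$.
So $U=X^{-1}$ is not an order ideal for $\le_R$.
Write $w_0=vu$ with $v\in X$ and $u\in Y$.
As in the proof of Theorem~\ref{ideals}, $Y=[e,u]_R$.
If $w\in W/U$, then $vw^{-1}$ is reduced, so $w^{-1}\in Y$ by \eqref{complement}.
The inclusion $Y^{-1}\subseteq W/U$ is clear.
Thus $(W/U,U)=(Y^{-1},X^{-1})$, which is a splitting.
\end{proof}

\begin{remark}
In the interval $Z$ of the weak order, $g$ is the least element having $\beta_4$ as an inversion, and $u$ is the greatest element not having it.
So $g$ is join-irreducible and $u$ is meet-irreducible in $Z$, and they carry the same label.
This is the correspondence of \cite[Theorem 1.1]{IRRT}, with the root $\beta_4$ in the role of the layer.
What is special here is that multiplication by $g$ carries one side of the cut onto the other.
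\end{remark}

\end{document}
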